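\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\newcommand{\F}{\mathbb{F}}
\newcommand{\Inv}{\operatorname{Inv}}

\begin{document}
\title{Short proofs of lower bounds for permutation codes\\ under Hamming metric and Kendall's $\tau$-metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Permutation codes are used in power line communications and in flash memories. Wang, Zhang, Yang and Ge proved lower bounds on their size under two metrics. We derive both bounds by attaching a polynomial to each permutation and comparing degrees. Under Hamming metric, the bound $n!/q^{d-2}$, which exceeds the Gilbert-Varshamov bound by a factor of order $n$ for fixed $d$, follows from the pigeonhole principle and the fact that a nonzero polynomial has no more roots than its degree. Under Kendall's $\tau$-metric, one self-contained argument treats odd and even distances together. A small change to it lowers the constant $2t+1$ in the bound for $t$-error-correcting codes to $t+1$, asymptotically in the length.
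\end{abstract}

\section{Introduction}

A permutation code is a set of permutations of $n$ symbols that are pairwise far apart. The appropriate distance depends on the channel. In transmission over power lines, noise corrupts individual symbols, which leads to Hamming metric \cite{CCD}. In the rank modulation scheme for flash memories, data is stored in the ranking of the charges of $n$ cells. Small drifts of charge exchange neighbors in the ranking, which leads to Kendall's $\tau$-metric \cite{JSB,Barg}.

Wang, Zhang, Yang and Ge \cite{WZYG} gave a lower bound on the size of an optimal code under each metric. The purpose of this note is to prove both at full strength with fewer tools. Under Hamming metric, the earlier proofs use rational function fields \cite{Jin}, a Vandermonde matrix \cite{WZYG}, or parity-check matrices of MDS codes \cite{MN}. Here the permutation is itself regarded as a polynomial, and we only count roots. Under Kendall's $\tau$-metric, the proof in \cite{WZYG} quotes the Bose-Chowla theorem and needs a further lemma for even distances. Here we take a product of linear factors over the inversions and cancel common factors. In both cases the simplification lies in the verification: the underlying partitions of the symmetric group are known ones, as we explain after each proof.

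Section \ref{preliminary} fixes the notation and recalls the earlier bounds. Sections \ref{hamming} and \ref{kendall} contain the proofs for Hamming metric and Kendall's $\tau$-metric, respectively. Section \ref{conclusion} is a brief summary.

\section{Preliminaries}\label{preliminary}

We write $S_n$ for the set of permutations $\pi=[\pi(1),\dots,\pi(n)]$ of $[n]=\{1,\dots,n\}$. Under a given metric, an {\it $(n,d)$-permutation code} is a subset of $S_n$ whose distinct members are at distance at least $d$. The propositions in this section are recalled for comparison, and none of them is used in a proof.

\subsection{Hamming metric}

The {\it Hamming distance} $d_H(\sigma,\pi)$ counts the $i\in[n]$ with $\sigma(i)\ne\pi(i)$. Let $A_H(n,d)$ be the maximum size of an $(n,d)$-permutation code under this metric, and let $B_H(r)$ be the number of permutations that move at most $r$ points. The Gilbert-Varshamov bound reads $A_H(n,d)\ge n!/B_H(d-1)$.

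Gao, Yang and Ge \cite{GYG} gained a factor of order $\log n$ over this bound for fixed $d$. Tait, Vardy and Verstra\"ete \cite{TVV} gained a factor of order $n$ for a fixed ratio $d/n<1/2$. The main result of \cite{WZYG}, also obtained by Jin \cite{Jin}, gains a factor of order $n$ for fixed $d$.

\begin{prop}{\rm\cite[Theorems 13 \& 15]{WZYG}}\label{oldH}
If $4\le d\le n-1$ and $p$ is the least prime with $p\ge n$, then $A_H(n,d)\ge n!/p^{d-2}$. Consequently, for fixed $d$ and $n\to\infty$,
\[
A_H(n,d)=\Omega\Big(n\,\frac{n!}{B_H(d-1)}\Big).
\]
\end{prop}

Micheli and Neri \cite[Theorem 4.6]{MN} later replaced $p$ by any prime power $q\ge n$.

\subsection{Kendall's $\tau$-metric}

The {\it Kendall's $\tau$-distance} $d_K(\sigma,\pi)$ is the least number of exchanges of neighboring entries that turn $\sigma$ into $\pi$. Let $A_K(n,d)$ be the maximum size of an $(n,d)$-permutation code under this metric.

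An {\it inversion} of $\pi$ is a pair $(a,b)$ with $a<b$ such that $b$ stands to the left of $a$. Let $\Inv(\pi)$ be the set of inversions, let $I(\pi)$ be its size, and let $x_\pi(b)$ count the inversions with second member $b$. The numbers $x_\pi(2),\dots,x_\pi(n)$ have sum $I(\pi)$. They determine $\pi$, because we can insert $1,2,\dots,n$ in turn, placing $b$ so that $x_\pi(b)$ smaller entries lie to its right.

For two permutations $\pi$ and $\sigma$, put
\[
u=|\Inv(\pi)\setminus\Inv(\sigma)|,\qquad v=|\Inv(\sigma)\setminus\Inv(\pi)|.
\]
An exchange of neighbors creates or destroys exactly one inversion, so
\begin{equation}\label{uv}
u+v\le d_K(\pi,\sigma),\qquad u-v=I(\pi)-I(\sigma).
\end{equation}

For a prime power $q$, write $m_t=(q^{t+1}-1)/(q-1)$. Extending the single-error construction of Jiang, Schwartz and Bruck \cite{JSB}, Barg and Mazumdar \cite{Barg} showed that $A_K(q+2,2t+1)$ is at least $(q+2)!$ divided by a number of order $t^2m_t$. This was sharpened as follows.

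\begin{prop}{\rm\cite[Theorems 18 \& 19]{WZYG}}\label{oldK}
If $q=n-2$ is a prime power and $t\ge1$, then
\[
A_K(n,2t+1)\ge\frac{n!}{(2t+1)m_t},\qquad A_K(n,2t)\ge\frac{n!}{2(2t-1)m_{t-1}}.
\]
\end{prop}

\subsection{Polynomial models}

As in \cite{WZYG}, we color $S_n$ so that each color class is an $(n,d)$-permutation code. If there are at most $T$ colors, some class has at least $n!/T$ members. Our colors are read from polynomials over the finite field $\F_q$, and we rely on two textbook facts.
\begin{enumerate}
\item[(A)] A nonzero polynomial over a field has no more roots than its degree.
\item[(B)] If $\theta$ generates the field $\F_{q^{t+1}}$ over $\F_q$, then no nonzero polynomial in $\F_q[X]$ of degree at most $t$ vanishes at $\theta$.
\end{enumerate}

\section{The lower bound under Hamming metric}\label{hamming}

The idea is that two permutations whose polynomials begin alike can agree in only a few places.

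\begin{theorem}\label{main}
If $q$ is a prime power and $2\le d\le n\le q$, then
\[
A_H(n,d)\ge\frac{n!}{q^{d-2}}.
\]
\end{theorem}

\pf
Identify $[n]$ with a subset of $\F_q$, and let each $\sigma\in S_n$ fix the other elements. As a function on $\F_q$, $\sigma$ is given by the polynomial
\[
\sum_{a\in\F_q}\sigma(a)\big(1-(X-a)^{q-1}\big),
\]
whose coefficient of $X^{q-1}$, namely $-\sum_{a\in\F_q}a$, is the same for all $\sigma$. By the pigeonhole principle, at least $n!/q^{d-2}$ of these polynomials also share the next $d-2$ coefficients. The difference of any two of them is nonzero and has degree at most $q-d$, so by (A) the two permutations differ in at least $d$ places.\qed

\medskip
Taking $q=p$ gives the first part of Proposition \ref{oldH}. For the second part, \cite{WZYG} uses Bertrand's postulate and the formula for derangement numbers. Neither is needed here.

\begin{corollary}
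For $3\le d\le n$,
\[
A_H(n,d)\ge\frac{n}{2^{d-2}(d-1)^{d-1}}\cdot\frac{n!}{B_H(d-1)}.
\]
\end{corollary}

\pf
Take for $q$ the power of $2$ with $n\le q<2n$, so that $A_H(n,d)\ge n!/(2n)^{d-2}$. Every set of $d-1$ points is the support of a cycle, so $B_H(d-1)\ge\binom{n}{d-1}\ge\big(\frac{n}{d-1}\big)^{d-1}$. Multiply the two inequalities.\qed

\medskip
We now compare the proof with earlier work. Chu, Colbourn and Dukes \cite{CCD} used root counting to show that permutation polynomials of small degree form a code. The size of that code depends on a difficult enumeration, studied by Konyagin and Pappalardi \cite{KP} starting from the same classical interpolation formula. We avoid the enumeration by asking that the leading coefficients be equal rather than zero.

For $1\le k\le q-2$, the coefficient of $X^{q-1-k}$ above is $-\sum_a a^k\sigma(a)$. Hence our classes lie in cosets of a Reed-Solomon code, and for $q=p$ they are the color classes of \cite{WZYG} with the natural choice of nodes. That proof is already short. What we save is the parity-check matrix and the linear independence of its columns, while obtaining the prime power version of \cite{MN} at no extra cost.

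\section{The lower bound under Kendall's $\tau$-metric}\label{kendall}

Here two nearby permutations share almost all their inversions. If each inversion contributes a linear factor, then almost all factors cancel.

\begin{theorem}\label{mainK}
Let $n\ge2$, $d\ge3$ and $t=\lfloor(d-1)/2\rfloor$, and let $q\ge n-2$ be a prime power. Then
\[
A_K(n,d)\ge\frac{n!}{d\,m_t}.
\]
\end{theorem}

\pf
Let $L_2=1$, let $L_3,\dots,L_n$ be distinct monic linear polynomials over $\F_q$, and put
\[
F_\pi=\prod_{(a,b)\in\Inv(\pi)}L_b=\prod_{b=2}^n L_b^{x_\pi(b)}.
\]
Take $\theta$ as in (B). Since $t\ge1$, no $L_b$ vanishes at $\theta$. Color $\pi$ by $I(\pi)\bmod d$ together with the class of $F_\pi(\theta)$ in the group $\F_{q^{t+1}}^*/\F_q^*$. There are at most $d\,m_t$ colors.

Suppose that $\pi$ and $\sigma$ have the same color and $d_K(\pi,\sigma)<d$. By (\ref{uv}), $u+v<d$ and $u\equiv v\pmod d$, so $u=v\le t$. Cancelling the common inversions therefore gives $F_\pi/F_\sigma=U/V$ with $U$ and $V$ monic of degree at most $t$. We have $U(\theta)=\lambda V(\theta)$ for some $\lambda\in\F_q^*$, so $U=\lambda V$ by (B), and $\lambda=1$ because both are monic. Thus $F_\pi=F_\sigma$, which means that $x_\pi(b)=x_\sigma(b)$ for all $b\ge3$. Since $u=v$ gives $I(\pi)=I(\sigma)$, the same holds for $b=2$. Hence $\pi=\sigma$.\qed

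\medskip
With $q=n-2$, the odd distances give the first bound of Proposition \ref{oldK}. For distance $2t$ with $t\ge2$ we get the second bound, with $2t$ in place of $2(2t-1)$. For distance $2$ that bound is $n!/2$, which the even permutations attain.

The use of $I(\pi)\bmod(2t+1)$ as part of the color is from \cite{WZYG}, and the modulus $2t$ for even distance appears in Kova\v{c}evi\'c's lattice packings of $\ell_1$-balls \cite{Kov}. The step from $U(\theta)=\lambda V(\theta)$ to $U=\lambda V$ is the idea behind the theorem of Bose and Chowla \cite{Bose}. Applying it directly to the inversions removes the passage through discrete logarithms, Sidon sets and error vectors.

The degree argument needs only $u,v\le t$, which is weaker than $u=v\le t$. When the field has room for one more linear factor, this slack saves almost half of the colors.

\begin{theorem}\label{half}
Let $n\ge2$ and $t\ge1$, and let $q\ge n-1$ be a prime power. Then
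\[
A_K(n,2t+1)\ge\frac{n!}{(t+1)m_t}.
\]
\end{theorem}

\pf
Now let all of $L_2,\dots,L_n$ be distinct monic linear polynomials, and replace the first part of the color by $\lfloor I(\pi)/2\rfloor\bmod(t+1)$. Suppose that $\pi$ and $\sigma$ have the same color and $d_K(\pi,\sigma)\le2t$. By (\ref{uv}), the integers $\lfloor I(\pi)/2\rfloor$ and $\lfloor I(\sigma)/2\rfloor$ differ by at most $t$, so they are equal. Hence $|u-v|\le1$, and $u+v\le2t$ forces $u,v\le t$. As before, $F_\pi=F_\sigma$. This time the factorization determines every $x_\pi(b)$, so $\pi=\sigma$.\qed

\medskip
By the prime number theorem we may take $q=(1+o(1))n$. So for fixed $t$,
\[
A_K(n,2t+1)\ge(1-o(1))\,\frac{n!}{(t+1)n^t}.
\]
For $t=1$, the bound $n!/(2n-1)$ of \cite{JSB} is slightly better than Theorem \ref{half}. For $t=2$, the constant $3$ was proposed in \cite{WZYG} subject to the existence of a special quadratic polynomial, and it corresponds to the density $2/3$ reached by Xiao and Zhou \cite{XZ} for packings of Lee spheres. Theorem \ref{half} gives this constant without that hypothesis. We are not aware of an earlier statement for general $t$.

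\section{Conclusions}\label{conclusion}

Both lower bounds of Wang, Zhang, Yang and Ge follow from a comparison of degrees. Under Hamming metric we use the polynomial that interpolates the permutation, and under Kendall's $\tau$-metric we use a product over its inversions. The first argument recovers the known bound for every prime power $q\ge n$. The second also improves the constants of Proposition \ref{oldK}, for every even distance $d\ge4$ and asymptotically for every odd distance $d\ge3$.

\end{document}
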